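\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\Ga{{\mathbb G}_a}
\def\ov{\overline}
\def\rmk{\medskip\noindent\textbf{Remark: }}
\def\nid{\noindent}

\subjclass[2020]{14M17, 14M27, 14E15, 14G17}
\title[Compactifications of homogeneous spaces]{Smooth equivariant compactifications of some homogeneous spaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this paper we construct smooth projective equivariant compactifications with normal crossing boundary for a class of homogeneous spaces $G/H$ in characteristic $p>0$. The prime $p$, the dimension and the ground field are arbitrary. The stabilizer $H$ may be nonreduced, and its group of components may have order divisible by $p$.

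\medskip

Let $k$ be a field of characteristic $p>0$ and let $G$ be a smooth connected affine algebraic group over $k$.

\begin{df}\label{good}
A {\em good compactification} of a smooth $G$-variety $X$ is a smooth projective $G$-variety $\ov X$ containing $X$ as a $G$-stable open subset, such that $\ov X\setminus X$ is a simple normal crossing divisor.
\end{df}

In characteristic zero every homogeneous space has a good compactification, by equivariant resolution of singularities. In characteristic $p$ its existence is an open problem, which one has to avoid, for instance, in the study of unramified Brauer groups (see \cite{BDH}). We solve the problem for the following subgroups.

\begin{df}\label{adm}
A closed subgroup scheme $H\subseteq G$ is {\em admissible} if there are smooth connected closed subgroups $R\subseteq P\subseteq G$ such that
\begin{itemize}
\item[(i)] $P$ contains $H$ and $G/P$ is projective;
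\item[(ii)] $R$ is a split unipotent normal subgroup of $P$ and $P/R$ is reductive;
\item[(iii)] the image of $H$ in $P/R$ is linearly reductive.
\end{itemize}
\end{df}

No condition is imposed on $H\cap R$. Our main theorem is proved in \S\ref{sec:main}.

\begin{thm}\label{main}
If $H\subseteq G$ is admissible, then $G/H$ has a good compactification.
\end{thm}

The theorem applies in each of the following cases (see \S\ref{sec:examples}).

\begin{enumerate}
\item The field is perfect, $G$ is arbitrary, $H$ is smooth, and the unipotent elements of $H(\ov k)$ form a subgroup. This includes all smooth subgroups which are commutative, or connected and solvable, or finite with a normal Sylow $p$-subgroup.
\item The field is arbitrary, $G$ is $GL_n$ or $SL_n$, and $H$ is any subgroup scheme having a unipotent normal subgroup with linearly reductive quotient. This includes all infinitesimal unipotent subgroups and all wound unipotent subgroups.
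\item The group $G$ is solvable, either $G$ is split or $k$ is perfect, and $H$ is any subgroup scheme.
\end{enumerate}

It is natural to ask whether a rational point is needed, and whether homogeneous vector bundles extend over the boundary. For linearly reductive stabilizers both questions are answered by the next theorem, which is also the first step in the proof of Theorem \ref{main}.

\begin{thm}\label{tame}
Let $L$ be a connected reductive group over $k$, and let $X$ be a homogeneous space of $L$ whose geometric stabilizers are linearly reductive. Then $X$ has a good compactification $Z$ such that every $L$-equivariant vector bundle on $X$ extends to an $L$-equivariant vector bundle on $Z$.
\end{thm}

We do not settle the problem for all $H$. For example, our method says nothing about $GL_n/H$ when $H$ is a nonabelian finite simple group of order divisible by $p$. For such stabilizers we obtain only the following.

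\begin{cor}\label{cover}
Let $k$ be algebraically closed and let $H\subseteq G$ be smooth. If $H$ is finite, then $G/H$ has an equivariant finite \'etale cover of degree prime to $p$ which has a good compactification. If $H$ is connected, then the bundle over $G/H$ whose fiber is the flag variety of $H$ has a good compactification.
\end{cor}

The obvious approach to Theorem \ref{main} is to compactify $G$ and divide by $H$. A unipotent subgroup has fixed points on the boundary, so this leads to wild quotient singularities. We instead divide by the unipotent part of $H$ before compactifying. This turns $P/H$ into a tower of affine bundles over a homogeneous space with linearly reductive stabilizer. Each affine bundle extends over the boundary once its translations are allowed poles of high order.

\medskip

Smooth equivariant compactifications in characteristic $p$ were constructed earlier for tori (Brylinski; see \cite{CHS}), for reductive groups (Strickland \cite{St}, after De Concini--Procesi \cite{DP}; see \cite{BK}), and for adjoint symmetric spaces when $p\ne2$ (De Concini--Springer \cite{DS}). Homogeneous spaces of split solvable groups are known, as varieties, by work of Rosenlicht; see Brion \cite{Br2}.

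The idea of compactifying an extension through an associated projective bundle goes back to Serre's treatment of commutative groups \cite{Se}. Taking a quotient first by the unipotent radical and then by the reductive part is also the plan of nonreductive invariant theory in characteristic zero \cite{BDHK}. The proof of Theorem \ref{tame} rests on Kirwan's partial desingularization \cite{Ki}, in the form given by Edidin--Rydh \cite{ER}, and on Bergh's destackification theorem \cite{Be}. To pass to Theorem \ref{main} we use a filtration theorem of McNinch \cite{Mc}.

Section 2 contains two lemmas, one on affine bundles and one on quotients of vector groups. Theorem \ref{tame} is proved in Section 3 and Theorem \ref{main} in Section 4. Section 5 verifies admissibility in the cases listed above. The Appendix constructs a good compactification of a reductive group over an arbitrary field.

\section{Affine bundles and vector groups}

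A variety is a geometrically integral separated scheme of finite type over $k$. A {\em simple normal crossing divisor} on a smooth scheme or stack is a sum $D=D_1+\dots+D_m$ of effective Cartier divisors such that the intersection of any $r$ of them is empty or smooth over $k$ of pure codimension $r$. We call the $D_i$ its components; they need not be connected. Quotients, images and stabilizers are scheme-theoretic. For a vector bundle $F$, we write $\P(F)$ for the bundle of lines in $F$.

An affine algebraic group scheme is {\em linearly reductive} if its representations are semisimple. By Nagata's theorem (\cite{DG}, IV, \S3), this means that its identity component is of multiplicative type and its group of components has order prime to $p$. Subgroups and quotients of such a group are again linearly reductive.

\subsection{Extension of an affine bundle}

\begin{lem}\label{affine}
Let $\ov X$ be a good compactification of a $G$-variety $X$, and let $\ov E$ be a $G$-equivariant vector bundle on $\ov X$. Let $Y\to X$ be a $G$-equivariant torsor under $E=\ov E|_X$. Then $Y$ has a good compactification $\ov Y$ such that $Y\to X$ extends to an equivariant projective bundle $\ov Y\to\ov X$.
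\end{lem}

\begin{proof}
Let $F$ be the dual of the sheaf of fiberwise affine functions on $Y$. There is an equivariant exact sequence
$$0\to E\to F\to\O_X\to0,$$
and $Y=\P(F)\setminus\P(E)$. Let $D=\ov X\setminus X$. The inclusion $j:X\to\ov X$ is affine because $D$ is a Cartier divisor. Hence
$$0\to j_*E\to j_*F\to j_*\O_X\to0$$
is an exact sequence of equivariant quasi-coherent sheaves.

The inverse image of $\O_{\ov X}$ in $j_*F$ is the filtered union of its equivariant coherent subsheaves (\cite{Th}, Lemma 1.4). One of these, say $F_0$, maps onto $\O_{\ov X}$. The sheaf $F_0\cap j_*E$ is coherent, and $j_*E=\bigcup_N\ov E(ND)$. So $F_0\cap j_*E\subseteq\ov E(ND)$ for some $N$. Put $\ov F=F_0+\ov E(ND)$. We obtain an equivariant exact sequence
$$0\to\ov E(ND)\to\ov F\to\O_{\ov X}\to0$$
which extends the first one. In particular $\ov F$ is locally free.

Let $\ov Y=\P(\ov F)$. The complement of $Y$ is the union of the inverse image of $D$ and the relative hyperplane $\P(\ov E(ND))$. This is a simple normal crossing divisor.
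\end{proof}

\subsection{Quotients of a representation}

We regard a finite-dimensional representation as a vector group with an action by group automorphisms. An arbitrary action on a vector group need not be linear (see \cite{Mc}). The actions that we shall meet are linear by the following lemma.

\begin{lem}\label{linear}
Let $\Gamma$ be linearly reductive, let $V$ be a finite-dimensional representation of $\Gamma$, and let $N\subseteq V$ be a $\Gamma$-stable closed subgroup scheme. Then the group $V/N$ is equivariantly isomorphic to a representation of $\Gamma$.
\end{lem}

\begin{proof}
Let $A_i\subset k[V]$ be the span of the $p^i$-th powers of linear forms. Then $A=\bigoplus_{i\ge0}A_i$ is the space of additive polynomials. Let $M\subseteq A$ consist of those which vanish on $N$. All these spaces are $\Gamma$-submodules of $k[V]$. The commutative group $V/N$ is killed by the Verschiebung, so it embeds in a power of $\Ga$ (\cite{DG}, IV, \S3, no.~6). Therefore $M$ generates the ideal of $N$.

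Put $M_{\le i}=M\cap(A_0+\dots+A_i)$, and let $B_i$ be its projection to $A_i$. Let $B_i^{[p]}$ be the span of the $p$-th powers of elements of $B_i$. It is a submodule of $B_{i+1}$. The $p$-th powers of a basis of $B_i$ form a basis of $B_i^{[p]}$, since raising the entries of a matrix to the $p$-th power preserves its rank.

By semisimplicity there are submodules $C_i$ such that
$$C_0=B_0,\qquad B_i=B_{i-1}^{[p]}\oplus C_i\quad(i\ge1),$$
and submodules $\widetilde C_i\subseteq M_{\le i}$ mapping isomorphically onto $C_i$. Since $\dim B_i\le\dim V$, the module $C=\bigoplus_i\widetilde C_i$ has finite dimension. Let $f_1,\dots,f_r$ be the union of bases of the $\widetilde C_i$, and let $p^{e_j}$ be the degree of $f_j$. By construction, the leading forms of the polynomials
$$f_j^{\,p^{i-e_j}}\qquad(e_j\le i)$$
form a basis of $B_i$. This has two consequences.

First, by induction on the degree, $M$ is spanned by the polynomials $f_j^{p^m}$. So $N$ is the kernel of the equivariant homomorphism $\phi:V\to C^*$ defined by the inclusion $C\subset k[V]$.

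Second, over $\ov k$ the leading form of $f_j$ is $\ell_j^{p^{e_j}}$, where the linear forms $\ell_1,\dots,\ell_r$ are independent. So the $f_j$ are algebraically independent and $\phi$ is dominant. A dominant homomorphism of smooth algebraic groups is faithfully flat. Hence $V/N\cong C^*$.
\end{proof}

\section{Linearly reductive stabilizers}

In this section we prove Theorem \ref{tame}. We fix a good compactification $\ov L$ of $L$ for the action of $L\times L$. It exists by Proposition \ref{reductive} in the Appendix.

\subsection{Choice of a linearization}

\begin{lem}\label{section}
There are an ample $L\times L$-linearized line bundle $A$ on $\ov L$ and a section $s$ of $A$, invariant under the right action of $L$, whose nonvanishing locus is $L$.
\end{lem}

\begin{proof}
Some power of any line bundle on $\ov L$ is linearizable (see \cite{Br1}), so we may start with a very ample linearized $A$. Let $T\subseteq L$ be a maximal torus defined over $k$, acting on the right. Over a separable closure, let $Q$ be the convex hull of the weights of those $T$-eigensections of $A$ which do not vanish at the identity $e\in L$.

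The polytope $Q$ has full dimension, because $A$ is very ample and $e$ has trivial stabilizer in $T$. It is stable under the Galois group. It is also stable under the Weyl group, because conjugation fixes $e$. So a positive multiple of its barycenter is the restriction of a character of $L$ defined over $k$. After replacing $A$ by a power and twisting the right linearization by a character, we may assume that $0$ lies in the interior of $Q$.

Over $\ov k$ every one-parameter subgroup is conjugate into $T$, and conjugation fixes $e$. By the Hilbert--Mumford criterion, $e$ is stable for the right action. Thus some power of $A$ has a right-invariant section $s$ with $s(e)\ne0$, and we may take $s$ defined over $k$. The orbit $L$ of $e$ is closed in the nonvanishing locus of $s$ by stability. It is also dense, so the two are equal.
\end{proof}

\subsection{Two theorems on stacks}

A {\em smooth pair} $(\X,D)$ consists of a smooth irreducible algebraic stack of finite type over $k$ and a simple normal crossing divisor with ordered components. We use two modifications of a smooth pair. The first is the blow-up along a smooth center having normal crossings with $D$; the new divisor consists of the strict transforms of the components and the exceptional divisor. The second is the root stack along components of $D$. All stacks below have affine diagonal, and a stack is {\em tame} if it has finite inertia and linearly reductive stabilizers. We need the following special cases of two known theorems.

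\begin{thm}[Edidin--Rydh \cite{ER}, Theorem 2.11]\label{thm:ER}
Let $(\X,D)$ be a smooth pair, and let $\X\to M$ be a good moduli space which is an isomorphism over a dense open subset of $M$. Then there is a canonical finite sequence of birational morphisms of smooth pairs
$$(\X',D')\to\cdots\to(\X,D)$$
such that $\X'$ is tame and its coarse space is projective over $M$. Each step is a blow-up as above, followed by passage to an open substack. The sequence commutes with extension of $k$ and with smooth surjective base change on $M$.
\end{thm}

\begin{thm}[Bergh \cite{Be}, Theorem 1.2]\label{thm:B}
Let $(\X',D')$ be a smooth pair such that $\X'$ is tame, has diagonalizable geometric stabilizers, and has trivial generic stabilizer. Then there is a finite sequence of blow-ups and root stacks as above,
$$(\Y,D'')\to\cdots\to(\X',D'),$$
with the following properties. The coarse space $Z$ of $\Y$ is smooth, the coarse spaces of the components of $D''$ form a simple normal crossing divisor on $Z$, and $\Y$ is a root stack of $Z$ along the components of this divisor. The sequence is functorial for smooth stabilizer-preserving morphisms.
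\end{thm}

\subsection{Construction of the compactification}

\begin{proof}[Proof of Theorem \ref{tame}]
The proof has four steps.

\nid(i) Let $L$ act on $\ov L\times X$ by $g(z,x)=(zg^{-1},gx)$, and put
$$\X_0=[(\ov L\times X)/L].$$
This is a smooth stack, on which $L$ acts by left translation on $\ov L$. It contains $X=[(L\times X)/L]$ as the complement of a simple normal crossing divisor. Over $\ov k$ we have $X=L/\Gamma$ with $\Gamma$ linearly reductive, and $\X_0=[\ov L/\Gamma]$.

The line bundle $A$ and the section $s$ of Lemma \ref{section} descend to $\X_0$. Let $\X\subseteq\X_0$ be the union of the nonvanishing loci of all sections of positive powers of $A$. Then
$$\X\to M=\operatorname{Proj}\bigoplus_{m\ge0}H^0(\X_0,A^{\otimes m})$$
is a good moduli space and $M$ is projective. Indeed, this can be checked over $\ov k$, where it is the invariant theory quotient $[\ov L^{ss}/\Gamma]\to\ov L/\!\!/\Gamma$. Over the open set $s\ne0$ it is the identity of the affine variety $X$.

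\nid(ii) Apply Theorem \ref{thm:ER} to $\X$ and $D=\X\setminus X$. The action map and the projection $L\times\X\to\X$ are base changes of the corresponding smooth maps $L\times M\to M$, and they pull back each component of $D$ to the same divisor. So they pull back the canonical sequence to the same sequence. This means that the centers and the open substacks are $L$-stable, and that the action of $L$ lifts at each step.

Since $X$ is a dense orbit, a nowhere dense $L$-stable closed substack does not meet $X$. Hence $\X'\setminus D'=X$.

\nid(iii) We show that the geometric stabilizers of $\X'$ are diagonalizable. We work over $\ov k$. Then $\X'=[Z'/\Gamma]$, where $Z'$ is a smooth $\Gamma$-variety containing $L$ as the complement of a simple normal crossing divisor with $\Gamma$-stable components. Let $S$ be the stabilizer of a point $z\in Z'$. Let $N_1,\dots,N_r$ be the normal lines at $z$ to the components through $z$, and let $S_0$ be the kernel of the action of $S$ on $\bigoplus N_i$.

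The group $S_0$ is linearly reductive. So its fixed scheme in $Z'$ is smooth, with tangent space $(T_zZ')^{S_0}$ at $z$, and this space maps onto $\bigoplus N_i$. The fixed scheme is therefore not contained in the boundary. But $\Gamma$ acts freely on $L$. Hence $S_0$ is trivial and $S$ embeds in $\mathbb G_m^r$.

\nid(iv) Apply Theorem \ref{thm:B}. The action map and the projection $L\times\X'\to\X'$ are smooth and preserve stabilizers. As in (ii), the action of $L$ lifts to $\Y$, and $\Y\setminus D''=X$. The action descends to the coarse space $Z$. A blow-up induces a projective morphism of coarse spaces, and a root stack does not change the coarse space. So $Z$ is projective, and it is a good compactification of $X$.

An equivariant vector bundle $E$ on $X$ is a vector bundle on $[X/L]$. Its pullback along $\Y\to\X_0\to[X/L]$ is an $L$-equivariant vector bundle $\mathcal E$ which extends $E$. Let $\pi:\Y\to Z$ be the coarse space map. Locally on $Z$, the root stack $\Y$ is the quotient of a finite flat $Z$-scheme by a finite diagonalizable group. So $\pi_*\mathcal E$ is locally a direct summand of a locally free $\O_Z$-module of finite rank. Hence it is an equivariant vector bundle which extends $E$.
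\end{proof}

\section{Admissible stabilizers}\label{sec:main}

We use the following theorem of McNinch \cite{Mc}. Let $P$ be a smooth connected affine group whose geometric unipotent radical $R$ is defined and split over $k$. Then there is a filtration
$$1=R_0\subset R_1\subset\dots\subset R_s=R$$
by closed normal subgroups of $P$, such that each $V_i=R_i/R_{i-1}$ is a vector group on which $P$ acts linearly. After refining the filtration, we may assume that each $V_i$ is a simple $P$-module. The vectors fixed by $R$ form a nonzero submodule, so $V_i$ is then a representation of $P/R$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $R\subseteq P$ be as in Definition \ref{adm}. Put $L=P/R$ and let $\Gamma$ be the image of $H$ in $L$. Choose a filtration as above, and put $H_i=R_iH$ and $X_i=P/H_i$. We get a tower of $P$-varieties
$$P/H=X_0\to X_1\to\cdots\to X_s=L/\Gamma.$$

\nid(i) We identify the steps of the tower. The subgroup
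$$N_i=(R_i\cap H_{i-1})/R_{i-1}\subseteq V_i$$
is stable under conjugation by $H$, hence under $\Gamma$. By Lemma \ref{linear} we may regard $W_i=V_i/N_i$ as a representation of $\Gamma$. Moreover
$$H_i/H_{i-1}=R_i/(R_i\cap H_{i-1})=W_i.$$
For points $r$ of $R_i$ and $h$ of $H$, the element $rh$ acts on $W_i$ by
$$w\mapsto\bar r+\bar h(w),$$
where $\bar r$ and $\bar h$ are the images in $W_i$ and in $\Gamma$. So $H_i$ acts by affine transformations, and their linear parts are given by the projection $H_i\to\Gamma$. It follows that
$$X_{i-1}=P\times^{H_i}(H_i/H_{i-1})\to X_i$$
is a $P$-equivariant torsor under the pullback of the vector bundle $E_i=L\times^\Gamma W_i$ on $X_s$.

\nid(ii) We compactify the tower. By Theorem \ref{tame}, $X_s$ has a good compactification $\ov X_s$ on which every $E_i$ extends to an equivariant vector bundle $\ov E_i$. Let $P$ act on it through $L$.

Suppose that a good compactification $\ov X_i$ of the $P$-variety $X_i$ has been constructed, together with an equivariant morphism $\ov X_i\to\ov X_s$ extending $X_i\to X_s$. Apply Lemma \ref{affine} to the pullback of $\ov E_i$ and the torsor $X_{i-1}\to X_i$. This gives a good compactification $\ov X_{i-1}$ with an equivariant morphism to $\ov X_i$. By descending induction we obtain a good compactification $\ov X_0$ of $P/H$.

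\nid(iii) Put $\ov X=G\times^P\ov X_0$. Since $\ov X_0$ has an ample $P$-linearized line bundle \cite{Br1}, descent along $G\to G/P$ shows that $\ov X$ is a scheme, smooth and projective over $G/P$. As $G/P$ is smooth and projective, so is $\ov X$. It contains $G\times^P(P/H)=G/H$ as an open subset.

The boundary components $D_j$ of $\ov X_0$ are $P$-stable, since $P$ is smooth and connected. The divisors $G\times^PD_j$ have simple normal crossings, as can be checked after the base change $G\to G/P$. Their union is the complement of $G/H$.
\end{proof}

\rmk All blow-ups take place in the construction of $\ov X_s$. The subgroup $H\cap R$ affects only the projective bundles $\ov X_{i-1}\to\ov X_i$.

\section{Examples of admissible subgroups}\label{sec:examples}

\subsection{Smooth subgroups over a perfect field}\label{eg:smooth}
Suppose that $k$ is perfect, $H$ is smooth, and the unipotent elements of $H(\ov k)$ form a subgroup. They form a closed set which is stable under conjugation and under the Galois group. So they are the points of a smooth unipotent normal subgroup $U$ of $H$. By the Jordan decomposition, $H/U$ has no nontrivial unipotent element. Its identity component is therefore a torus and its group of components has order prime to $p$. Thus $H/U$ is linearly reductive.

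Let $G'$ be the quotient of $G$ by its unipotent radical, and let $U'\subseteq H'$ be the images of $U\subseteq H$. Borel and Tits (\cite{BT}, \S3) attach to $U'$ a canonical parabolic subgroup $P'\subseteq G'$ whose unipotent radical contains $U'$. Being canonical, $P'$ is defined over $k$ and is normalized by $H'(\ov k)$. Hence it contains $H'$.

Let $P$ be the inverse image of $P'$ in $G$. Its unipotent radical $R$ is split because $k$ is perfect. The image of $H$ in $P/R$ is a quotient of $H/U$, so $H$ is admissible.

\begin{proof}[Proof of Corollary \ref{cover}]
Let $H_1$ be a Sylow $p$-subgroup of $H$ if $H$ is finite, and a Borel subgroup if $H$ is connected. By the above, $H_1$ is admissible. The required morphism is $G/H_1\to G/H$.
\end{proof}

\subsection{Subgroup schemes of $GL_n$ and $SL_n$}
Let $k$ be arbitrary and let $G$ be $GL(V)$ or $SL(V)$. Suppose that $H$ has a unipotent normal subgroup scheme $U$ such that $H/U$ is linearly reductive. Define $F_0=0$ and $F_{i+1}/F_i=(V/F_i)^U$. These subspaces are $H$-stable, and $F_i=V$ for large $i$ because $U$ is unipotent.

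Let $P$ be the stabilizer of this flag, and let $R$ be the subgroup acting trivially on its successive quotients. Then $H\subseteq P$ and $U\subseteq R$, so $H$ is admissible. Conversely, if $H$ is admissible then $H\cap R$ is a unipotent normal subgroup with linearly reductive quotient. We have thus described all admissible subgroups of $GL_n$ and $SL_n$.

\subsection{Solvable groups}
Suppose that $G$ is solvable, and that $G$ is split or $k$ is perfect. Take $P=G$ and let $R$ be its unipotent radical. Then $R$ is split and $P/R$ is a torus. Every subgroup scheme of a torus is linearly reductive, so every subgroup scheme of $G$ is admissible.

\section{Appendix}

The following result is standard over an algebraically closed field. We give the descent to an arbitrary field, following the argument for tori in \cite{CHS}.

\begin{prop}\label{reductive}
Every connected reductive group $L$ over $k$ has a good compactification for the action of $L\times L$.
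\end{prop}

\begin{proof}
Let $L_0$ be the split form of $L$ over $\mathbb F_p$, with a pinning, maximal torus $T_0$ and Weyl group $W$. Let $k_s$ be a separable closure of $k$. Then $L$ is the twist of $(L_0)_k$ by a Galois cocycle with values in $L_0^{ad}(k_s)\rtimes\Theta$, where $\Theta$ is a finite group of automorphisms preserving the pinning.

By \cite{CHS}, the fan of Weyl chambers in $X_*(T_0)\otimes\mathbb R$ has a smooth projective refinement which is invariant under $W\rtimes\Theta$. By \cite{BK}, \S6.2, this fan determines a smooth projective toroidal embedding of $L_0$ over $\ov{\mathbb F}_p$, with simple normal crossing boundary. The embedding is uniquely determined by the fan. Hence the actions of $\Theta$ and of $\operatorname{Gal}(\ov{\mathbb F}_p/\mathbb F_p)$ extend to it, and it descends to a projective variety $\ov L_0$ over $\mathbb F_p$ with an action of $(L_0\times L_0)\rtimes\Theta$.

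The center of $L_0$ acts trivially by conjugation on $L_0$, hence on $\ov L_0$. So $L_0^{ad}\rtimes\Theta$ acts on $\ov L_0$, and we may twist $(\ov L_0)_k$ by the cocycle. The result is a smooth projective $L\times L$-equivariant compactification of $L$, whose boundary has simple normal crossings over $k_s$.

The Galois group may permute boundary components which meet. To separate them, blow up all closed boundary strata in order of increasing dimension. These blow-ups are equivariant and defined over $k$. Over $k_s$ they give the wonderful compactification of the arrangement of all strata (\cite{Hu}; \cite{Li}, Theorem 1.2). Its boundary has one smooth component for each stratum, these components meet transversally, and two of them meet only if one stratum contains the other.

For each $d$, the components belonging to strata of dimension $d$ are therefore disjoint. Their union is Galois-stable, so it descends to a smooth divisor $D_d$ over $k$. The boundary $\sum_dD_d$ is a simple normal crossing divisor.
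\end{proof}

\end{document}
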